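\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\def\R{\mathbb R}\def\C{\mathbb C}\def\D{\mathbb D}
\def\P{\mathbb P}\def\E{\mathbb E}\def\Q{\mathbb Q}
\def\G{\mathcal G}\def\Y{\mathcal Y}
\def\tr{\operatorname{Tr}}\def\supp{\operatorname{supp}}
\def\Var{\operatorname{Var}}\def\Cov{\operatorname{Cov}}
\def\med{\operatorname{med}}\def\Re{\operatorname{Re}}\def\Im{\operatorname{Im}}
\def\wt{\widetilde}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{center}
{\Large\bf Colonization of an outpost in a chain of coupled random matrices}\\
\bigskip
{\bf Abstract}
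\end{center}
We describe the birth of a spectral band in the Hermitian two-matrix model and, more generally, in any matrix of a chain. The potentials have arbitrary even degrees, at least four, and need not be convex, even or small. Nothing is assumed about the existing bands. We require only that no more than two sheets of the spectral curve meet at the point where the new band appears. For an arbitrary perturbation of the critical potentials, a colony of $k=o(N)$ eigenvalues is asymptotically, in total variation, a $k\times k$ one-matrix model. Its population is concentrated on two consecutive integers. We deduce the finite GUE statistics, the staircase law for the population, the mesoscopic densities and the logarithmic growth of the new band. The proof uses correlation inequalities and a zero-free region for the partition function with an external source.

\tableofcontents

\section{Introduction and results}

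When the potential of a random matrix is varied, a new band of eigenvalues may appear away from the old ones. For a single matrix this ``birth of a cut'' is well understood. Eynard \cite{Ey06} predicted that the eigenvalues arrive one at a time and form a small matrix model of their own. For a bounded number of eigenvalues this was proved by Claeys \cite{Cl}, Mo \cite{Mo}, and Bertola and Lee \cite{BL}. Bertola, Lee and Mo \cite{BLM} constructed perturbations that produce a \emph{mesoscopic colony} of $O(N^{1-t})$ eigenvalues with a prescribed density. See \cite{MOR} for the order of the transition and \cite{FGSW} for critical $\beta$-ensembles.

Our aim is to show that the same transition occurs for \emph{interacting} matrices. We consider the chain of $N\times N$ Hermitian matrices with law proportional to
\begin{equation}\label{model}
\exp\Big(-N\tr\Big[\sum_{j=1}^pV_j(M_j)-\sum_{j=1}^{p-1}M_jM_{j+1}\Big]\Big)\,dM_1\cdots dM_p .
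\end{equation}
The case $p=2$ is the two-matrix model. The algebraic structure of \eqref{model} is described in \cite{BEH,Ey03}. Guionnet \cite{Gu} proved the convergence of its free energy and, for $p=2$, of the spectral measures. Local results are much scarcer, because the size of the Riemann--Hilbert problem grows with the degrees. The steepest descent analysis has been carried out for special potentials, such as an even $V_1$ with an even quartic $V_2$ \cite{DKM}. Outliers created by a deterministic source of small rank are treated in \cite{BW,BBLP}. We know of no result on the birth of a cut in a model \eqref{model} that does not reduce to one matrix.

We follow the eigenvalues of one matrix $A=M_s$ and write $V=V_s$. The $V_j$ with $j\ne s$ are real polynomials of even degree at least $4$ with positive leading coefficient. The potential $V$ may be such a polynomial, or any $C^2$ function with $V(x)\ge x^4/C-C$.

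All statements allow an arbitrary {\bf perturbation}. This means that at size $N$ the $V_j$, $j\neq s$, are replaced by polynomials of the same degree that converge to them, and $V$ is replaced by functions $V_N\to V$ in $C^2_{loc}$ with $V_N\ge x^4/C-C$.

\subsection{Outposts of a chain}

The matrices with $j<s$ and with $j>s$ form the two {\bf sides} of the chain, labelled $-$ and $+$. Let $d_\pm$ be the product of the numbers $\deg V_j-1$ over a side. An empty side has $d_\pm=1$. The following preliminary result provides the effective potential.

\begin{proposition}\label{prop:eff}
The spectral measure of $A$ converges in probability to a compactly supported measure $\mu$. Let $U(x)=\int\log|x-t|\,d\mu(t)$. There are convex functions $h_\pm$ and a constant $\ell$, which like $\mu$ do not depend on the perturbation, with the following properties. Put $H_\pm=U+h_\pm$.

(i) The {\bf effective potential} $\phi=V-H_--H_++\ell$ is nonnegative and vanishes on $\supp\mu$. For every compact interval $I$ of positive length,
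\[
\lim_{N\to\infty} N^{-1}\log\P(A\text{ has an eigenvalue in }I)=-\min_I\phi .
\]

(ii) There are unique monic polynomials $\Pi_\pm(x,\cdot)$ of degree $d_\pm$, with coefficients holomorphic in $x\in\C\setminus\supp\mu$, such that the roots for large $x$ are the $d_\pm$ distinct branches of one Puiseux series, and $\Pi_\pm(x,H_\pm'(x))=0$ at every real $x\notin\supp\mu$ where $H_\pm$ is differentiable.
\end{proposition}

The equation $\Pi_+(x,y)\,\Pi_-(x,V'(x)-y)=0$ plays the role of the spectral curve. Suppose $\phi(x_0)=0$ with $x_0\notin\supp\mu$. Then $h_-+h_+$ is touched from above at $x_0$ by a $C^2$ function, so both convex functions are differentiable there. Moreover $H_-'(x_0)+H_+'(x_0)=V'(x_0)$. Thus a sheet of the first factor meets a sheet of the second.

\begin{definition}
An {\bf outpost} is an isolated zero $x_0\notin\supp\mu$ of $\phi$ near which $V$ is analytic. It is {\bf two-sheeted} if $H'_\pm(x_0)$ is a simple root of $\Pi_\pm(x_0,\cdot)$ for both signs.
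\end{definition}

This is the least degenerate possibility, and the only one when $p=1$. In the Appendix we show that it is automatic in the two-matrix model when the other potential is convex. We also show that, for suitable $V$, two-sheeted outposts of every order occur whatever the other potentials are.

By convexity, $H_\pm'$ coincides near a two-sheeted outpost with the analytic root of $\Pi_\pm$. Hence $\phi$ is analytic there, and
\begin{equation}\label{order}
\phi(x)=C_0(x-x_0)^{2\nu+2}\big(1+O(x-x_0)\big),\qquad C_0>0,\qquad \gamma:=\frac1{2\nu+2}.
\end{equation}

\subsection{The colony and its growth}

Fix a two-sheeted outpost $x_0$. Assume that the $V_N$ are holomorphic on a fixed disc about $x_0$ and converge uniformly there. Fix an open interval $\wt J$ centered at $x_0$ whose closure contains no other zero of $\phi$. For a smaller closed interval $J$ centered at $x_0$, the {\bf colony} is the set of eigenvalues of $A$ in $J$, and $\kappa$ is their number. We write $\Delta$ for the Vandermonde determinant.

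\begin{theorem}\label{thm:main}
There are a disc $\D$ centered at $x_0$ and holomorphic functions $\phi_N\to\phi$ on $\D$, real on the real axis, such that the following holds for every small enough $J$. There are $\delta,c>0$ and an event $\Omega\subset\{\kappa\le\delta N\}$ of probability at least $1-e^{-cN}$ such that:

(a) For every sequence $1\le k=o(N)$ there are holomorphic functions $\phi_{N,k}=\phi_N+O(k/N)$ on $\D$ for which the law of the colony, given $\Omega\cap\{\kappa=k\}$, is at total variation distance $o(1)$ from the one-matrix model with density proportional to
\[
\Delta(x)^2\prod_{i=1}^ke^{-N\phi_{N,k}(x_i)},\qquad x\in J^k .
\]

(b) Uniformly in $k\le\delta N$,
\[
\frac{\P(\kappa=k\mid\Omega)}{\P(\kappa=0\mid\Omega)}
=\frac{e^{O(k^2)}}{k!}\int_{J^k}\Delta(x)^2\prod_{i=1}^ke^{-N\phi_N(x_i)}\,dx .
\]

(c) There are integers $k_N$ such that $\P(\kappa\in\{k_N,k_N+1\})\to1$.

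The difference $\phi_N-V_N$ does not change when $V_N$ is modified inside $\wt J$.
\end{theorem}

We say that the well has {\bf depth} $\sigma_N\to0$ if, for some $x_N\to x_0$ and all $x\in J$,
\begin{equation}\label{depth}
C^{-1}(x-x_N)^{2\nu+2}-o(|\sigma_N|)\le\phi_N(x)+\sigma_N\le C(x-x_N)^{2\nu+2}+o(|\sigma_N|).
\end{equation}
When $\nu=0$ this holds for every perturbation, with $x_N$ the minimum point of $\phi_N$ and $\sigma_N=-\phi_N(x_N)$.

\begin{corollary}\label{cor}
(i) Let $\nu=0$, condition on $\Omega\cap\{\kappa=k\}$, and put $\eta_i=(N\phi''(x_0)/k)^{1/2}(x_i-x_N)$. For fixed $k$ the $\eta_i$ converge in law to the GUE with density proportional to $\Delta(\eta)^2e^{-k\sum\eta_i^2/2}$. For $k\to\infty$, $k=o(N)$, their empirical measure converges to the semicircle law.

(ii) Assume \eqref{depth} and put $u_N=(\nu+1)N\sigma_N/\log N$. If $u_N\to u\ge0$ and $u$ is not a half-integer, then $\kappa$ is the integer nearest to $u$ with probability tending to one. If $u_N\to\infty$, then in probability
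\[
\kappa\sim\frac{(\nu+1)N\sigma_N}{\log(1/\sigma_N)} .
\]

(iii) Let $V_{mes}$ be a real monic polynomial of degree $2\nu+2$, and let $k\to\infty$, $k=o(N)$. There is a perturbation supported in $\wt J$ for which $\kappa/k\to1$ and the empirical measure of the points $(C_0N/k)^\gamma(x_i-x_0)$ converges to the equilibrium measure of $V_{mes}$, both in probability.

(iv) Let $\psi$ be smooth, supported in $\wt J$ and equal to $1$ near $J$. If $V$ is replaced by $V-\sigma\psi$, the limiting measure $\mu_\sigma$ satisfies $\mu_\sigma(J)\sim(\nu+1)\sigma/\log(1/\sigma)$ as $\sigma\downarrow0$.
\end{corollary}

For $p=1$, part (iii) is the conclusion of \cite{BLM}, without the restriction $k=O(N^{1-t})$ and without regularity of the old bands. The laws in (i), (ii) and (iv) are those found for one matrix in \cite{Ey06}.

\begin{remark}
The function $\phi_N$ is defined in \eqref{phiN} by a ratio of partition functions. We do not give a rate for its convergence. Outposts where three or more sheets meet are not covered.
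\end{remark}

As in the mean field computation of \cite{Ey06}, we integrate out everything except the colony. The difficulty is that the other matrices create a many-body force among the eigenvalues of $A$. A three-term identity expresses this force through one increasing function of one variable (Section \ref{sec:side}). Its monotonicity gives fluctuations of order one without any convexity (Section \ref{sec:conc}). The main step is to prove that the function stays bounded and holomorphic near the outpost while the colony is added one point at a time (Section \ref{sec:zero}).

\section{One side of the chain as a source problem}\label{sec:side}

We treat the side $j>s$ and omit the label $+$. The other side is symmetric. Fix a large $L$. A {\bf source} is a multiset $b$ of $m\le3N$ points of $[-L-1,L+1]$. Put
\[
\chi_b(x)=\prod_i(x-b_i),\qquad \mu_b=N^{-1}\sum_i\delta_{b_i},
\]
and write $b\cup u$ for $b$ with a point $u$ added. Let $\P_b$ be the law of $m\times m$ matrices $M_{s+1},\dots,M_p$ with the weight \eqref{model} and $M_s=\operatorname{diag}b$. Constants $C,c>0$ do not depend on $b$ or on the large integer $N$, and are locally uniform in the coefficients of the $V_j$.

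\begin{lemma}\label{lem:tail}
Under \eqref{model} and under $\P_b$, the probability that some matrix has norm greater than $t$ is at most $e^{-Nt}$ for $t\ge t_0$. In the first case $t_0$ does not depend on $L$.
\end{lemma}
\begin{proof}
Freeze everything except one eigenvalue $\lambda$ of $M_j$, including its eigenvector. The conditional density is proportional to $\prod_l(\lambda-\lambda_l)^2e^{-N(V_j(\lambda)-\beta\lambda)}$, where $\beta$ is a diagonal entry of the sum of the neighbors of $M_j$. Suppose $t=|\lambda|\geq1$ is at least the modulus of all other eigenvalues of all matrices. Then $|\beta|\le2t$, and the expression is at most $(2t)^{6N}e^{-N(t^4/C-C-2t^2)}$. Its integral over $[0,1]$ is at least $C^{-N}e^{-2Nt}$, because a monic polynomial of degree $n$ has $L^2[0,1]$ norm at least $C^{-n}$. So for large $t$ the density at $\lambda$ is at most $e^{-2Nt}$. Integrate and sum over the eigenvalues.
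\end{proof}

\subsection{Multiple orthogonal polynomials}

For a polynomial $q$ define its transform, with $y_s=x$, by
\[
f_q(x)=\int q(y_p)\prod_{j>s}e^{N(y_{j-1}y_j-V_j(y_j))}dy_j=:\int\mathcal K(x,y)q(y)\,dy ,
\]
and put $Z(b)=\det[f_{y^{j-1}}(b_i)]_{i,j\le m}/\Delta(b)$. The Andr\'eief and Harish-Chandra--Itzykson--Zuber formulas give, with $y^{(s)}=b$,
\begin{equation}\label{HCIZ}
Z(b)=\Big(\frac{N^{m(m-1)/2}}{\prod_{i\le m}i!}\Big)^{p-s}\int\prod_{j>s}I_N(y^{(j-1)},y^{(j)})\,\Delta(y^{(j)})^2e^{-N\sum_iV_j(y^{(j)}_i)}dy^{(j)} .
\end{equation}
Here $I_N(y,y')$ is the Haar average of $\exp(N\tr(\operatorname{diag}(y)\,W\operatorname{diag}(y')\,W^*))$ over unitary $W$. So $Z(b)$ is a multiple of the partition function of $\P_b$. In particular it is the Laplace transform of a positive measure. With Lemma \ref{lem:tail} this shows that
\begin{equation}\label{laplace}
\log Z\text{ is convex},\qquad|\partial_i\log Z|\le CN,\qquad|Z(b)|\le Z(\Re b)\ \text{ for complex }b .
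\end{equation}

Since $Z(b)\ne0$, there is a unique monic $q_b$ of degree $m$ whose transform $f_b$ vanishes on $b$, with multiplicities. Cramer's rule gives, as in \cite{BK},
\[
q_b(y)=\E_b\det(y-M_p),\qquad f_b=\chi_bz_b,\qquad z_b(x):=\frac{Z(b\cup x)}{Z(b)} .
\]
The sum of the zeros of $q_b$ is $S(b):=\E_b\tr M_p$. The central object of the proof is
\[
r_b(x)=S(b\cup x)-S(b).
\]

\begin{lemma}\label{lem:fay}
The zeros of $q_b$ lie in a fixed real interval $[-B,B]$, interlace with those of $q_{b\cup u}$, and are nondecreasing in each point of $b$. On $[-L-1,L+1]$ we have $|r_b|\le B$ and $r_b'>0$. Moreover
\begin{equation}\label{fay}
f_{b\cup u}(x)=f_b(x)\big(r_b(x)-r_b(u)\big),\qquad z_{b\cup u}(x)=z_b(x)\,\frac{r_b(x)-r_b(u)}{x-u} .
\end{equation}
In particular $r_b$ is meromorphic in $\C$, with poles only at zeros of $z_b$.
\end{lemma}
\begin{proof}
By continuity we may assume that the points are distinct. The polynomial $q_{b\cup u}-q_{b\cup x}$ has degree at most $m$ and its transform vanishes on $b$. Comparing coefficients of $y^m$,
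\begin{equation}\label{diff}
q_{b\cup u}-q_{b\cup x}=(r_b(x)-r_b(u))\,q_b .
\end{equation}
Evaluating the transform at $x$ gives \eqref{fay}, which is a form of Fay's identity. Since $Z>0$, it follows that $r_b'>0$.

The kernel $\mathcal K$ is a composition of exponential kernels, hence strictly totally positive. So a nonzero real polynomial whose transform vanishes at $m$ points changes sign at least $m$ times \cite{Ka}. Every nonzero real combination of $q_b$ and $q_{b\cup u}$ therefore has only real simple zeros. It follows that their Wronskian has no real zero. Thus $q_{b\cup u}/q_b$ increases between its poles, and the zeros interlace (this argument is used in \cite{DGK,HVA}). By \eqref{diff}, increasing $u$ lowers this ratio by a constant, which moves its zeros to the right.

Let $y$ be real with $|y|$ larger than a suitable constant. The event $\|M_p\|\le t_0$ contributes at least $\frac12e^{-6Nt_0/|y|}$ to $\E_b\det(1-M_p/y)$. By Lemma \ref{lem:tail} the complement contributes at most $2e^{-Nt_0/2}$ in modulus. So $q_b(y)\ne0$. The bound on $r_b$ now follows from interlacing.
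\end{proof}

\subsection{A differential system with bounded coefficients}

Define operators on polynomials, as in \cite{BEH}, and functions on $\C\setminus[-B,B]$ by
\begin{align*}
\Y_{p+1}&=N^{-1}\partial_y,&\Y_p&=y,&\Y_{j-1}&=V_j'(\Y_j)-\Y_{j+1},\\
Y_{p+1}&=q_b'/(Nq_b),&Y_p(\zeta)&=\zeta,&Y_{j-1}&=V_j'(Y_j)-Y_{j+1},
\end{align*}
for $s<j\le p$. Integration by parts in $y_p,\dots,y_{s+1}$ gives
\[
xf_q=f_{\Y_sq},\qquad N^{-1}f_q'=f_{\Y_{s+1}q}.
\]
The operator $\Y_s$ raises the degree by exactly $d$ and multiplies the leading coefficient by a nonzero constant. The operator $\Y_{s+1}$ raises the degree by less than $d$.

Let $q^{(j)}$ be the polynomial of the source $b$ with the origin added $j$ times. Let $\mathbf q=(q^{(0)},\dots,q^{(d-1)})^T$ and let $\mathbf f$ be its transform. By Lemma \ref{lem:fay},
\begin{equation}\label{g}
\mathbf g:=\mathbf f/f_b\quad\text{satisfies}\quad|\mathbf g|\le C_1\ \text{ on }[-L-1,L+1].
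\end{equation}

\begin{lemma}\label{lem:ode}
Let $b$ consist of $m\le2N$ distinct points, and put $\alpha_i=N^{-1}r'_{b\setminus b_i}(b_i)$. Then
\begin{equation}\label{ode}
N^{-1}\mathbf f'=D_b\,\mathbf f,\qquad D_b(x)=D^{(0)}+xD^{(1)}+\sum_i\frac{\alpha_iE_i}{x-b_i},
\end{equation}
where the constant matrices $D^{(0)},D^{(1)},E_i$ are bounded. Also $\sum_i\alpha_i\le C$ and $\alpha_i\ge c/N$. The vector $\mathbf v=\mathbf q/q_b$ is bounded on compact subsets of $\C\setminus[-B,B]$, and on such sets
\begin{equation}\label{eigen}
D_b(Y_s(\zeta))\,\mathbf v(\zeta)=Y_{s+1}(\zeta)\,\mathbf v(\zeta)+O(1/N)
\end{equation}
as long as $Y_s(\zeta)$ stays away from $b$.
\end{lemma}

The proof uses nearest neighbor relations \cite{VA} and the idea that interlacing bounds recurrence coefficients \cite{AKLR}. See \cite{MS} for a related treatment of a source with two distinct eigenvalues.

\begin{proof}
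Call a polynomial $P$ \emph{tame} if $\deg P\le m+C$ and $P/q_b$ is bounded on compact subsets of $\C\setminus[-B,B]$, uniformly in $N$ and $b$. By interlacing, the $q^{(j)}$ and the $q_i:=q_{b\setminus b_i}$ are tame. By Cauchy's estimate and induction on $j$, if $P$ is tame then so is $\Y_jP$, and
\begin{equation}\label{symbol}
\Y_jP/q_b=Y_j\,P/q_b+O(1/N).
\end{equation}
A tame polynomial of degree at least $m-1$ has a bounded leading coefficient, by Cauchy's formula. The polynomials $\Y_s^lq^{(j)}$ have degrees $m+ld+j$. Removing leading terms, we can write any tame $P$ as a combination of these with bounded coefficients, plus a tame remainder of degree less than $m$. The remainder is determined by the values of $f_P$ on $b$.

By \eqref{fay}, $N^{-1}f_b'(b_i)=\alpha_if_{q_i}(b_i)$, while $f_{q_l}(b_i)=0$ for $l\ne i$. So the remainder of $\Y_{s+1}\mathbf q$ is $\sum_i\alpha_i\mathbf g(b_i)q_i$. Its first component has leading coefficient $\sum\alpha_i$, which is therefore bounded. The remainder of $(\Y_s-b_i)q_i$ is zero. Counting degrees, we obtain
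\[
\Y_{s+1}\mathbf q=D^{(0)}\mathbf q+D^{(1)}\Y_s\mathbf q+\sum_i\alpha_i\mathbf g(b_i)q_i,\qquad(\Y_s-b_i)q_i=\mathbf c_i^T\mathbf q,
\]
with bounded $D^{(0)},D^{(1)},\mathbf c_i$. Taking transforms gives \eqref{ode} with $E_i=\mathbf g(b_i)\mathbf c_i^T$. Dividing by $q_b$ and using \eqref{symbol} gives \eqref{eigen}.

Finally, differentiate $(x-b_i)f_{q_i}=\mathbf c_i^T\mathbf g\,f_b$ at $b_i$. This gives $1=N\alpha_i\,\mathbf c_i^T\mathbf g(b_i)$, so $N\alpha_i\ge c$.
\end{proof}

Consequently, for every source with $m<2N$,
\begin{equation}\label{apriori}
r_b'\ge c,\qquad e^{-CN}\le z_b\le e^{CN}\qquad\text{on }[-L-1,L+1].
\end{equation}
Indeed, iterating \eqref{fay} gives $z_b\ge c^mz_\emptyset$ and $|f_b|\le(2B)^mz_\emptyset$. The latter bounds $z_b$ at a point where $|\chi_b|\ge C^{-N}$, and then everywhere by \eqref{laplace}.

For an empty side we set $f_q=q$, $Z=1$, $q_b=\chi_b$, $r_b(x)=x$, $h=0$ and $\Pi(x,y)=y-\int d\mu(t)/(x-t)$. Lemma \ref{lem:fay} and \eqref{apriori} are then obvious.

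\section{Monotonicity and concentration}\label{sec:conc}

When both sides are present we write $Z=Z_-Z_+$, $z_b=z_b^-z_b^+$ and $S=S_-+S_+$. Put $w=e^{-NV_N}$. The eigenvalues of $A$ have density proportional to $\Delta(a)^2Z(a)\prod w(a_l)$.

Let $\Sigma$ be $[-L,L]$ or $[-L,L]\setminus\wt J$. Let $x$ be a multiset of $k$ points of $[-L,L]\setminus\Sigma$, and let $n+k<2N-1$. Define
\begin{equation}\label{tau}
\tau(n;x)=\frac1{n!}\int_{\Sigma^n}\Delta(a)^2\,Z(a\cup x)\prod_{l=1}^n\chi_x(a_l)^2w(a_l)\,da .
\end{equation}
Let $\P_{n,x}$ be the corresponding law of $a_1<\dots<a_n$. Configurations are ordered coordinatewise.

By \eqref{fay}, as a function of two points $u<u'$ the integrand equals
\[
\big(r_b^-(u')-r_b^-(u)\big)\big(r_b^+(u')-r_b^+(u)\big)
\]
times functions of one variable. Here $b$ collects the other points, including $x$. The logarithm of this expression has a positive mixed derivative on the whole chamber, which is a convex sublattice. So the density is log-supermodular. By the FKG inequality \cite{KR}, $\P_{n,x}$ is {\bf associated}: increasing functions are nonnegatively correlated. The same holds after conditioning on a sublattice. For one-matrix densities see \cite{BKM}.

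\begin{lemma}\label{lem:couple}
One can couple $a\sim\P_{n,x}$ and $a'\sim\P_{n+1,x}$ so that $a_l'\le a_l$ for all $l\le n$. There is another coupling in which $a_l\le a'_{l+1}$ for all $l\le n$. Hence $|\E_{n+1,x}\Lambda-\E_{n,x}\Lambda|\le K$ for every function $\Lambda$ of multisets that increases in each point and changes by at most $K$ when a point is added.
\end{lemma}
\begin{proof}
Given $a'_{n+1}=u$, the other points have the law $\P_{n,x}$ reweighted by $\mathbf 1_{a_n<u}f^-_{a\cup x}(u)f^+_{a\cup x}(u)$. By \eqref{fay} this factor is nonnegative and decreasing in $a$. Association gives stochastic domination, and Strassen's theorem gives the coupling. For the second coupling, condition on $a_1'$.
\end{proof}

Say that $X$ has {\bf Gaussian tails at scale} $\epsilon$ if $\P(|X|>M\epsilon)\le Ce^{-cM^2}$ for all $M$.

\begin{lemma}\label{lem:S}
Under $\P_{n,x}$, the variable $S(a\cup x)-\E S$ has Gaussian tails at scale $1$.
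\end{lemma}
\begin{proof}
Consider probability densities proportional to $\Delta(y)\det[\psi_j(y_i)]_{j<m}$, $m=1,2,\dots$, built from one sequence $\psi_0,\psi_1,\dots$. Let $P_j$ be the monic polynomials biorthogonal to this flag of functions, and write $yP_i=\sum_j\mathsf H_{ij}P_j$. Then $\mathsf H_{i,i+1}=1$ and $\mathsf H_{ij}=0$ for $j>i+1$. For $T=\sum y_i$, the determinantal formulas give $\E_m\sum y_i^l=\sum_{i<m}(\mathsf H^l)_{ii}$ and $\Var_mT=\mathsf H_{m,m-1}$. Expanding $(\mathsf H^2)_{mm}$,
\begin{equation}\label{hess}
\Var_mT+\Var_{m+1}T+(\E_{m+1}T-\E_mT)^2=\E_{m+1}\sum y_i^2-\E_m\sum y_i^2 .
\end{equation}

We apply this twice to the eigenvalues of $M_p$, assuming by continuity that all points are distinct. Under $\P_b$ the functions $\psi_j$ are the $\mathcal K(b_j,\cdot)$. The sum of the squares of the zeros of $q_b$ is $S^{(2)}(b)=\E_b\tr M_p^2-\Var_bT$. So \eqref{hess} and interlacing give
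\[
2\Var_bT\le S^{(2)}(b\cup u)-S^{(2)}(b)\le C .
\]

Now let $b=a\cup x$ with $a\sim\P_{n,x}$. By Andr\'eief's formula the $\psi_j$ are the $\mathcal K(x_i,\cdot)$, followed by $\int_\Sigma\mathcal K(u,\cdot)F_j(u)w(u)\,du$ for $j<n$. Here $F_j$ is the function $f^-$ of the source $x$ with the origin added $j$ times. Therefore
\[
\Var_{n,x}T\le\E_{n+1,x}S^{(2)}-\E_{n,x}S^{(2)}+C\le C'.
\]
The last step is Lemma \ref{lem:couple}, applied to the increasing functions $S_+$ and $2BS_++S^{(2)}$. If $s=p$, apply \eqref{hess} directly to $a$, with $\psi_j=\chi_xF_jw$.

This bound is uniform in $w$ and in bounded linear changes of $V_p$. It thus survives reweighting by $e^{tT}$ for $|t|\le N$, and so $\E e^{t(T-\E T)}\le e^{Ct^2}$ in that range. By Jensen's inequality the same holds for $S_+=\E[T\mid a]$, and by symmetry for $S_-$. Since $|S_\pm|\le CN$, this range of $t$ suffices.
\end{proof}

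The next lemma is a local form of Newman's idea \cite{Ne} of controlling functions of associated variables by increasing ones.

\begin{lemma}\label{lem:pairs}
Let $\P$ be associated and $\P(\mathcal B)\ge1-\eta$. Suppose $|\Lambda(a)-\Lambda(a')|\le\lambda$ whenever $a\le a'$ both lie in $\mathcal B$. Then $\P(|\Lambda-\med\Lambda|>2\lambda)\le10\eta$.

In particular, suppose $|\Lambda(a')-\Lambda(a)|\le C(S(a')-S(a))$ for all $a\le a'$, where $S$ is any function that, minus a constant, has Gaussian tails at scale $\epsilon$. Then $\Lambda-\E\Lambda$ has Gaussian tails at scale $\epsilon$.
\end{lemma}
\begin{proof}
We may assume $\eta\le1/10$. Let $\mathcal A_1$ be the set of points lying above a point of $\mathcal B$ where $\Lambda\ge\med\Lambda$. Let $\mathcal A_2$ be the set of points lying above a point of $\mathcal B$ where $\Lambda<\med\Lambda-2\lambda$. These sets are increasing and have no common point in $\mathcal B$. So $(\frac12-\eta)\P(\mathcal A_2)\le\eta$, and $\P(\Lambda<\med\Lambda-2\lambda)\le5\eta$. Repeat with $-\Lambda$. For the last claim take $\mathcal B=\{|S-\text{const}|\le M\epsilon\}$.
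\end{proof}

\section{Equilibrium measure and effective potential}\label{sec:eff}

Here we prove Proposition \ref{prop:eff}. We use two published results.
\begin{itemize}
\item Let $y,y'$ be $m$-point multisets in a fixed compact set, with $m/N$ converging to a positive number. If $\mu_y$ and $\mu_{y'}$ converge, then $N^{-2}\log I_N(y,y')$ converges to a continuous function of the two limits \cite{GZ}.
\item Under a weight $\Delta(y)^2e^{-N\sum V(y_i)}$ on a finite union of compact intervals, the empirical measure obeys a large deviation principle at speed $N^2$. The rate is the weighted logarithmic energy minus its minimum, and the free energy converges \cite{BG}.
\end{itemize}
By Lemma \ref{lem:tail}, restricting \eqref{HCIZ} to $[-t_0,t_0]$ costs at most a factor $2$. Varadhan's lemma then shows that $N^{-2}\log Z_\pm(b)$ converges to a continuous function $\mathcal F_\pm$ of $\lim\mu_b$.

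\medskip\noindent{\bf The measure $\mu$.}
If $n/N\to1$ and $k/N\to0$, then $\mu_a$ obeys a large deviation principle under $\P_{n,x}$ at speed $N^2$. Up to a constant the rate is
\[
\mathcal I(\varrho)=\int V\,d\varrho-\iint\log|u-u'|\,d\varrho(u)\,d\varrho(u')-\mathcal F_-(\varrho)-\mathcal F_+(\varrho).
\]
Take $\Sigma=[-L,L]$. Since $\partial_lS\ge c$ by \eqref{apriori}, Lemmas \ref{lem:S} and \ref{lem:pairs} apply to Lipschitz linear statistics. Their deviations of order $N$ thus have probability at most $e^{-cN^2}$. But every neighborhood of a minimizer of $\mathcal I$ has probability $e^{-o(N^2)}$. So the minimizer $\mu$ is unique. It has no atoms. By Lemma \ref{lem:tail} it is the limit of the spectral measure of $A$, for every large $L$.

Let $\G_\delta$ be the set of $a\subset\Sigma$ such that the distribution functions of $\mu_a$ and $\mu$ differ by at most $\delta$. For fixed $n$ it is a sublattice, and it contains every configuration lying between two of its elements. For both choices of $\Sigma$ and every $\delta>0$, there are $\delta',c>0$ such that for large $N$
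\begin{equation}\label{good}
\P_{n,x}(\G_\delta)\ge1-e^{-cN^2}\qquad\text{if }|n-N|+k\le\delta'N .
\end{equation}

\medskip\noindent{\bf The functions $h_\pm$.}
We claim that for every sequence of sources with $\mu_b\to\mu$,
\begin{equation}\label{h}
N^{-1}\log z_b^\pm\to h_\pm\quad\text{uniformly on }[-L,L],
\end{equation}
with a limit that does not depend on the sequence. Fix $u$ and a small $\eta$. Let $x$ consist of $k=\lfloor\eta N\rfloor$ equally spaced points of $[u,u+\eta]$. The divided differences in \eqref{fay} lie between $c$ and $2B/|x_i-x_j|$. Together with \eqref{laplace} this gives
\[
\frac1{kN}\log\frac{Z_\pm(b\cup x)}{Z_\pm(b)}=\frac1N\log z_b^\pm(u)+O\big(\eta\log(1/\eta)\big).
\]
The left side has a limit that depends only on $\mu,u,\eta$. Letting $\eta\to0$ proves pointwise convergence. Uniformity and convexity follow from \eqref{laplace}. Since $L$ is arbitrary, $h_\pm$ is defined on $\R$.

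\medskip\noindent{\bf Proof of (i).}
For a compact interval $I\subset[-L,L]$ we have
\begin{equation}\label{onepoint}
\frac1N\log\int_I\E_{N-1,\emptyset}\big[\chi_a(u)^2z_a(u)\big]w(u)\,du\to\max_I(H_-+H_+-V).
\end{equation}
Indeed, by \eqref{apriori} and \eqref{good} it suffices to check this without the expectation, along sequences with $\mu_a\to\mu$. The upper bound follows from \eqref{h} and upper semicontinuity of logarithmic potentials. For the lower bound, apply Jensen's inequality on a short interval containing a maximum point. Averages of $N^{-1}\log|\chi_a|$ over the interval converge to those of $U$, and the latter converge to the value of $U$ as the interval shrinks.

Let $\ell$ be the maximum of $H_-+H_+-V$ over $[-L,L]$. Given $\|A\|\le L$, the expected number of eigenvalues in $I$ is $N$ times the ratio of the integrals \eqref{onepoint} for $I$ and for $[-L,L]$. The probability of finding an eigenvalue in $I$ is within a factor $N$ of this expectation. This proves the limit in (i) for the conditioned model. It also forces the lower semicontinuous function $\phi$ to vanish on $\supp\mu$, so $\ell$ does not depend on $L$. Taking $L$ large and using Lemma \ref{lem:tail} removes the conditioning.

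\medskip\noindent{\bf Proof of (ii).}
Consider a nonempty side, and sources with distinct points such that $\mu_b\to\mu$. Along a subsequence, $Y_j$ and $\mathbf v$ converge, and $D_b\to D$ off any closed set containing all the sources.

For large $x$ the limiting equation $Y_s(\zeta)=x$ has $d$ large solutions, which are the branches of one Puiseux series. By \eqref{eigen}, the corresponding values $Y_{s+1}(\zeta)$ are eigenvalues of $D(x)$. They are distinct, because $Y_s$ and $Y_{s+1}$ determine $Y_p=\zeta$ through the recursion. So they are all the eigenvalues, and they are $o(|x|)$.

Let $x$ be a real point away from the sources at which $h$ is differentiable. By \eqref{ode} and \eqref{g}, with $L$ enlarged if necessary, $\mathbf f(x+t/N)/f_b(x)$ converges along a subsequence to $e^{tD(x)}v$ for some vector $v$. By \eqref{h} and convexity, the first component converges to $e^{tH'(x)}$ for real $t$. Hence $H'(x)$ is an eigenvalue of $D(x)$.

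This holds for almost every large real $x$, so the Puiseux series is determined by $H$. Therefore
\begin{equation}\label{Pi}
\det(y-D(x))=\Pi(x,y)
\end{equation}
is the same for all such limits $D$. Choosing the sources inside $\supp\mu$ shows that $\Pi$ is holomorphic off $\supp\mu$. \qed

\section{A zero-free disc at the outpost}\label{sec:zero}

From now on $x_0$ is a two-sheeted outpost and $\Sigma=[-L,L]\setminus\wt J$. Call $b=a\cup x$ {\bf $\delta$-admissible} if $N>1/\delta$, $a\in\G_\delta$, and $x$ consists of at most $\delta N$ points of $[x_0-\delta,x_0+\delta]$. Let $\D_\rho$ be the open disc of radius $\rho$ about $x_0$.

\begin{proposition}\label{prop:zero}
There are $\rho,K,\delta>0$ such that, for every $\delta$-admissible $b$, the functions $z_b^\pm$ have no zeros in $\D_\rho$ and $|r_b^\pm|\le K$ there.
\end{proposition}

The reason is that a Laplace transform of a positive measure cannot grow in imaginary directions. So $\mathbf f$ cannot contain a visible amount of any mode of \eqref{ode} other than the one seen on the real axis. The next lemma makes this usable when the other modes are degenerate.

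\begin{lemma}\label{lem:cone}
Let $\mathcal M$ be a compact set of matrices having $0$ as a simple eigenvalue, and let $\eta>0$. There is $\theta\in(0,1)$ with the following property. If $M\in\mathcal M$ and $v$ makes an angle at least $\eta$ with $\ker M$, then for all $\omega$ in some arc of length $\theta$ of the unit circle, every solution of
\[
\dot v(t)=(\omega M+E(t))v(t),\qquad v(0)=v,\qquad\|E(t)\|\le\theta,
\]
satisfies $|v(t)|\ge\theta e^{\theta t}|v|$ for $t\ge0$.
\end{lemma}
\begin{proof}
The vector $v$ has a nonzero component in the generalized eigenspace of some $\lambda\ne0$. Take $\omega=|\lambda|/\lambda$, and choose $\beta\in(0,|\lambda|)$ so that $\omega M-\beta$ has no eigenvalue on the imaginary axis. On the unstable and stable subspaces of this matrix take positive definite Lyapunov forms $\mathcal H_u$ and $\mathcal H_s$. For large $C$, the form $\mathcal H=C\mathcal H_u-\mathcal H_s$ is positive at $v$, and its derivative along the flow of $\omega M-\beta$ is positive definite. Both properties survive small changes of $M,v,\omega$ and the addition of a small $E(t)$. So $\mathcal H(e^{-\beta t}v(t))\ge\mathcal H(v)>0$. Compactness in $(M,v/|v|)$ gives a uniform $\theta$.
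\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:zero}]
Consider one nonempty side and put $y_0=H'(x_0)$. By Hurwitz's theorem it is enough to treat distinct points.

\emph{Step 1: an annulus.} We show that there is $\rho>0$ with the following property. Given any $K_1$ and $\rho_1\in(0,\rho)$, for small enough $\delta$, every $\delta$-admissible $b$ with $N\alpha_i\le K_1$ at the points of $x$ satisfies
\begin{equation}\label{annulus}
0<|\mathbf f(\xi)|\le2C_1|f_b(\xi)|\qquad\text{for }\rho_1\le|\xi-x_0|\le\rho .
\end{equation}
If $x$ is empty, the same holds on the whole closed disc.

It suffices to prove this along a subsequence of any sequence with $\delta\to0$. The terms of \eqref{ode} with poles in $x$ have total residue $O(K_1\delta)$, and the other poles lie in $\Sigma$. So, along a subsequence, $D_b\to D$ locally uniformly on a fixed disc punctured at $x_0$. The limit is holomorphic on the full disc, with a bound \emph{independent of $K_1$}. By \eqref{Pi}, $M=D(x_0)-y_0$ belongs to a fixed compact set of matrices with a simple eigenvalue $0$. Let $\theta$ be given by Lemma \ref{lem:cone} with $\eta=1/(4C_1)$.

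Put $\mathbf F(\xi)=e^{-N(H(x_0)+y_0(\xi-x_0))}\mathbf f(\xi)$. By \eqref{laplace} and \eqref{h}, each component of $\mathbf f(\xi)$ is at most $\exp N(U(\xi)+h(\Re\xi)+o(1))$ in modulus. For the first component there is equality at real $\xi\ne x_0$. Since $h$ is analytic near $x_0$,
\begin{equation}\label{upper}
|\mathbf F(\xi)|\le e^{N(C|\xi-x_0|^2+o(1))},\qquad|\mathbf F(x_0+\rho)|\ge e^{-N(C\rho^2+o(1))}.
\end{equation}
Gronwall's inequality along paths in the annulus then gives $|\mathbf F|\ge e^{-C'N\rho}$ on the annulus. The constants $C,C'$ do not depend on $\rho,\rho_1,K_1$.

Choose $\rho_0$ so small that $\|D(\xi)-D(x_0)\|\le\theta/2$ on $\D_{2\rho_0}$ and $4C\rho_0\le\theta/4$. Then choose $\rho<\rho_0$ with $C'\rho\le\theta\rho_0/4$.

Suppose that at a point $\xi$ of the annulus $\mathbf F$ makes an angle at least $\eta$ with $\ker M$. Among the directions $\omega$ of Lemma \ref{lem:cone}, pick one for which the segment from $\xi$ to $\xi+\omega\rho_0$ stays at distance at least $\rho_1\sin(\theta/2)$ from $x_0$. For large $N$ the lemma applies to $\mathbf F(\xi+\omega t/N)$, and gives
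\[
|\mathbf F(\xi+\omega\rho_0)|\ge\theta e^{3N\theta\rho_0/4}.
\]
This contradicts \eqref{upper}. So on the whole annulus $\mathbf f$ is within angle $\eta$ of $\ker M$, and thus within angle $2\eta$ of $\mathbf f(x_0+\rho)$. At that real point $|f_b|\ge|\mathbf f|/C_1$ by \eqref{g}. This proves \eqref{annulus}. If $x$ is empty there are no poles to avoid, and the argument covers the disc.

\emph{Step 2: induction on the size of the colony.} Put $K=B+2C_1$. Consider any $r$ holomorphic on $\D_\rho$ with $|r|\le K$ and $r'(x_0)\ge c$, where $c$ is the constant in \eqref{apriori}. By Cauchy's estimates there are $K_1$ and $\rho_1<\rho/2$, depending only on $K,\rho,c$, such that
\begin{equation}\label{univalent}
|r'|\le K_1,\qquad\Re r'\ge c/2\qquad\text{on }\D_{\rho_1}.
\end{equation}
Take $\delta<\rho_1$ from Step 1 for these $K_1$ and $\rho_1$.

Recall that $r_b=r_b(0)+f_{b\cup0}/f_b$. So for empty $x$ the proposition follows from Step 1. Assume it for colonies of $k-1$ points, and let $x$ have $k$ points. Each $r_{b\setminus x_i}$ satisfies \eqref{univalent}, so $N\alpha_i\le K_1$ at the points of $x$. By Step 1, $z_b$ has no zeros in the annulus. On $\D_{\rho_1}$ we use \eqref{fay} with $b'=b\setminus x_k$:
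\[
z_b(\xi)=z_{b'}(\xi)\,\frac{r_{b'}(\xi)-r_{b'}(x_k)}{\xi-x_k}.
\]
The first factor has no zeros by induction, and the second has real part at least $c/2$. So $z_b$ has no zeros in the closed disc, and $r_b$ is holomorphic there. Now \eqref{annulus} and the maximum principle give $|r_b|\le K$, with the same $K$.
\end{proof}

\section{Integrating out the macroscopic spectrum}\label{sec:int}

By \eqref{tau}, $\tau(n;x)$ is entire in the points of $x$. All logarithms below are real at real arguments.

\begin{lemma}\label{lem:second}
There are a disc $\D$ about $x_0$ and $\delta'>0$ with the following property. Let $x\subset\D$ be real, $|n-N|+k\le\delta'N$ and $\xi,\xi'\in\D$. Then $\tau(n;x\cup\xi)$ and $\tau(n;x\cup\xi\cup\xi')$ do not vanish, and the three ratios
\[
\frac{\tau(n;x\cup\xi\cup\xi')\,\tau(n;x)}{\tau(n;x\cup\xi)\,\tau(n;x\cup\xi')},\quad
\frac{\tau(n+1;x\cup\xi)\,\tau(n;x)}{\tau(n;x\cup\xi)\,\tau(n+1;x)},\quad
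\frac{\tau(n+1;x)\,\tau(n-1;x)}{\tau(n;x)^2}
\]
have uniformly bounded logarithms.
\end{lemma}
\begin{proof}
We shrink $\D$ finitely many times. Take $\delta$ from Proposition \ref{prop:zero} and put $\G=\G_{\delta/2}$. For $a\in\G$ the function
\[
\Lambda(\xi;a)=\log\big(\chi_a(\xi)^2z_{a\cup x}(\xi)\big)
\]
is holomorphic in $\xi$. It is $O(N)$ by \eqref{laplace}, \eqref{apriori} and the Borel--Carath\'eodory inequality.

By \eqref{fay}, $e^\Lambda$ depends on a point $u$ of $a$ through the factor $\prod_\pm(r_b^\pm(\xi)-r_b^\pm(u))$, where $b=(a\setminus u)\cup x$. By \eqref{apriori} and Proposition \ref{prop:zero},
\[
c\le|r^\pm_b(\xi)-r^\pm_b(u)|\le C\qquad\text{for }u\in\Sigma,\ \xi\in\D .
\]
So adding a point to $a$ changes $\Re\Lambda$ by $O(1)$. Moving the points one at a time, the largest first, we also get
\begin{equation}\label{dominate}
|\Re\Lambda(\xi;a')-\Re\Lambda(\xi;a)|\le C\big(S(a'\cup x)-S(a\cup x)\big)\quad\text{for }a\le a'\text{ in }\G_{3\delta/4}.
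\end{equation}
Let $\bar\Lambda_n(\xi)=\E_{n,x}[\Lambda(\xi)\mid\G]$. By Lemmas \ref{lem:S} and \ref{lem:pairs}, $\Re(\Lambda-\bar\Lambda_n)$ has Gaussian tails at scale $1$ given $\G$.

\emph{First ratio.} We have $\tau(n;x\cup\xi)/\tau(n;x)=\E_{n,x}[\chi_a(\xi)^2z_{a\cup x}(\xi)]$. The complement of $\G$ contributes $O(e^{CN-cN^2})$ by \eqref{good}, which is negligible. The holomorphic function $\E[e^{\Lambda-\bar\Lambda_n}\mid\G]$ is bounded, and by Jensen's inequality it is at least $1$ at $x_0$. Its real part is therefore at least $1/2$ on a smaller disc. Hence
\begin{equation}\label{first}
\log\frac{\tau(n;x\cup\xi)}{\tau(n;x)}=\bar\Lambda_n(\xi)+O(1).
\end{equation}
For two added points the integrand on $\G$ is, by \eqref{fay},
\[
e^{\Lambda(\xi)+\Lambda(\xi')}\prod_\pm\frac{r^\pm_{a\cup x}(\xi)-r^\pm_{a\cup x}(\xi')}{\xi-\xi'} .
\]
The product is holomorphic and bounded, and it is at least $c^2$ at $\xi=\xi'=x_0$. The same argument gives $\bar\Lambda_n(\xi)+\bar\Lambda_n(\xi')+O(1)$ in place of the right side of \eqref{first}.

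\emph{Second ratio.} Use the first coupling of Lemma \ref{lem:couple}, and let $a''$ be $a'$ without its largest point. Then $a''\le a$, and by the same lemma $\E[S(a\cup x)-S(a''\cup x)]\le C$. By \eqref{dominate} and \eqref{good}, $\Re(\bar\Lambda_{n+1}-\bar\Lambda_n)$ is bounded. This difference is real at $x_0$, so it is itself bounded on a smaller disc. Now use \eqref{first}.

\emph{Third ratio.} We may take the points of $x$ distinct. Let $F_i^\pm=f^\pm_{y^i}$. Andr\'eief's formula gives
\[
\Delta(x)^2\tau(n;x)=(-1)^k\det\begin{pmatrix}\big[\int_\Sigma F_i^-F_j^+w\big]&\big[F_i^-(x_l)\big]\\[2pt]\big[F_j^+(x_l)\big]^T&0\end{pmatrix},\qquad0\le i,j<n+k .
\]
Replacing $y^i$ by $y^ie^{t_\pm y}$ in $F_i^\pm$ inserts the factor $e^{t_-\tr M_1+t_+\tr M_p}$ in the integral, and $\partial_{t_\pm}$ raises the index of $F_i^\pm$ by one. The Desnanot--Jacobi identity thus yields the Toda equation
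\[
\frac{\tau(n+1;x)\tau(n-1;x)}{\tau(n;x)^2}=\Cov(\tr M_1,\tr M_p)=\Cov_{n,x}(S_-,S_+).
\]
This is bounded above by the estimates on $S_\pm$ in the proof of Lemma \ref{lem:S}. Since $S_\pm-c\sum a_l$ are increasing, association bounds it below by $c^2\Var(\sum a_l)$.

It remains to bound this variance below. Take a smooth $\psi\ge0$ supported in the interior of $\Sigma$ with $\int\psi\,d\mu>0$. Put $\mathcal L=\sum\psi(a_l)\partial_l$ and $\Psi=\sum\psi'(a_l)+\mathcal L\log\mathsf p$, where $\mathsf p$ is the integrand in \eqref{tau}. Integration by parts gives
\[
\E\Psi=0,\qquad\E\Big[\Psi\sum a_l\Big]=-\E\sum\psi(a_l)\le-cN,\qquad\E\Psi^2=-\E\mathcal L\Psi\le CN^2 .
\]
For the last bound, note that the Vandermonde factor contributes $O(N^2)$ smooth divided differences of $\psi$. The one-point factors contribute $O(N^2)$, and $-\mathcal L^2\log Z\le CN^2$ by \eqref{laplace}. The Cauchy--Schwarz inequality now gives $\Var(\sum a_l)\ge c$.
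\end{proof}

Shrink $\D$ so that $V_N\to V$ on it, and define
\begin{equation}\label{phiN}
\phi_N(\xi)=V_N(\xi)-\frac1N\log\frac{\tau(N-1;\xi)}{\tau(N;\emptyset)} .
\end{equation}
The second term involves $V_N$ only on $\Sigma$. By \eqref{onepoint}, $N^{-1}\log(\tau(N;\emptyset)/\tau(N-1;\emptyset))\to\ell$. By \eqref{h} and \eqref{good}, $N^{-1}\bar\Lambda_{N-1}\to H_-+H_+$ at real points. So \eqref{first} and Vitali's theorem give $\phi_N\to\phi$, uniformly on a slightly smaller disc that we again call $\D$.

Let $J$ lie in the concentric disc of half the radius. Let $\Omega$ be the event that all eigenvalues of $A$ lie in $\Sigma\cup J$ and $\kappa\le\delta N$, where now $\delta\le\delta'/3$ is small. By Proposition \ref{prop:eff}, Lemma \ref{lem:tail} and \eqref{good}, $\P(\Omega)\ge1-e^{-cN}$. On $\Omega$, the colony is $x=\{x_1,\dots,x_k\}$ with weight $\frac1{k!}\Delta(x)^2\tau(N-k;x)\prod w(x_i)$. Dividing by $\tau(N;\emptyset)$, we write this weight as
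\begin{equation}\label{weight}
\frac1{k!}\,\Delta(x)^2\exp\Big(-N\sum_i\phi_N(x_i)+R_k(x)\Big),\qquad R_0=R_1=0 .
\end{equation}

Lemma \ref{lem:second} gives, for $x\in J^k$ and $\xi,\xi'\in\D$,
\begin{equation}\label{star}
\big|R_{k+2}(x,\xi,\xi')-R_{k+1}(x,\xi)-R_{k+1}(x,\xi')+R_k(x)\big|\le C .
\end{equation}
Indeed, this expression is the sum of the logarithms of the first and third ratios, minus those of the second ratio at $\xi$ and at $\xi'$. Summing \eqref{star} and applying Cauchy's estimates, we find
\begin{equation}\label{Rbounds}
|R_{k+1}(x,\xi)-R_k(x)|\le Ck,\qquad|R_k|\le Ck^2,\qquad|\partial_1\partial_2R_k|+|\partial_1^2\partial_2R_k|\le C
\end{equation}
for $x\in J^k$ and $\xi\in\D$. This proves Theorem \ref{thm:main}(b).

\section{The local model of the colony}

\subsection{Removing the interaction}

The term $R_k$ may be as large as $k^2$. We show that it is nevertheless close to a sum of one-point terms. Let $I\subset J$ be an interval of small length $\epsilon$ centered at $x_0$. For real $u\in C^1(I)$, let $\Q_j^u$ be the law of $X_1<\dots<X_j$ in $I$ with density proportional to $\Delta(X)^2\prod e^{-N\phi_N(X_i)+u(X_i)}$. Put
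\[
\Phi_j(X)=R_j(X)-\sum_iu(X_i),\qquad\Xi_j(X)=\sup_{\xi\in I}\big|\partial_1R_j(\xi,X_2,\dots,X_j)-u'(\xi)\big| .
\]
By \eqref{Rbounds} and symmetry,
\begin{equation}\label{gradient}
|\partial_i\Phi_j|\le\Xi_j+C\epsilon,\qquad|\Xi_j(X)-\Xi_j(X')|\le C\|X-X'\|_1 .
\end{equation}

\begin{lemma}\label{lem:dec}
Suppose that under $\Q_j^u$ we have $|\E\,\partial_1R_j(\xi,X_2,\dots,X_j)-u'(\xi)|\le\beta$ on $I$, where $\beta\le C$. Then for $M\ge1$, with probability at least $1-Ce^{-cM^2}$,
\[
\Xi_j\le\beta+M\epsilon,\qquad|\Phi_j-\med\Phi_j|\le CM\epsilon(\beta+M\epsilon).
\]
In particular $\E|e^{\Phi_j-\med\Phi_j}-1|\le C\epsilon(\beta+\epsilon)$.
\end{lemma}
\begin{proof}
In a one-matrix model on $I$, the variance of $\sum X_i$ is the square of a recurrence coefficient, so it is at most $\epsilon^2$. This remains true after reweighting by $e^{t\sum X_i}$. Hence $\sum X_i-\E\sum X_i$ has Gaussian tails at scale $\epsilon$.

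Let $g(\xi)$ be $\partial_1R_j(\xi,X_2,\dots,X_j)$ minus its mean. By \eqref{Rbounds} and Lemma \ref{lem:pairs}, $g(\xi)$ and $g'(\xi)$ have Gaussian tails at scale $\epsilon$, uniformly in $\xi$. Then so does $\sup_I|g|\le|g(x_0)|+\int_I|g'|$. This gives the bound on $\Xi_j$.

Let $\mathcal B$ be the set where $\Xi_j\le\beta+M\epsilon$ and $|\sum X_i-\E\sum X_i|\le M\epsilon$. If $X\le X'$ lie in $\mathcal B$, then $\|X-X'\|_1=\sum X_i'-\sum X_i\le2M\epsilon$. By \eqref{gradient}, $|\Phi_j(X)-\Phi_j(X')|\le CM\epsilon(\beta+M\epsilon)$. Lemma \ref{lem:pairs} gives the second bound. Integrating the tail gives the last one, since $\epsilon$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
By \eqref{weight} and \eqref{Rbounds}, the conditional density of one point of the colony given the others is proportional to $\prod_l(\xi-x_l)^2e^{-N\phi_N(\xi)+O(k)}$. Compare $J\setminus I$ with a much shorter interval about $x_0$. For fixed $\epsilon$, the probability that some point lies outside $I$ is then at most $C_\epsilon^ke^{-c_\epsilon N}$. The same holds for any one-matrix model with potential $\phi_N+O(k/N)$. So, given $\bar k_N=o(N)$, we can let $\epsilon\to0$ so slowly that these probabilities tend to zero uniformly in $k\le\bar k_N$. It is enough to work on $I$.

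For a probability measure $\varrho$ on ordered $k$-tuples in $I$, put
\[
u_\varrho(\xi)=\int\big[R_k(\xi,X_2,\dots,X_k)-R_{k-1}(X_2,\dots,X_k)\big]\,d\varrho(X).
\]
The map $\varrho\mapsto\Q_k^{u_\varrho}$ is weakly continuous on a compact convex set. By the Schauder--Tychonoff theorem it has a fixed point. The corresponding $u$ is holomorphic and $O(k)$ on $\D$, and it satisfies the hypothesis of Lemma \ref{lem:dec} with $\beta=0$. The law \eqref{weight} on $I^k$ has density proportional to $e^{\Phi_k}$ with respect to $\Q_k^u$. So the two laws are within $C\epsilon^2$ in total variation. Take $\phi_{N,k}=\phi_N-u/N$.
\end{proof}

\subsection{Quantization of the population}

\begin{proof}[Proof of Theorem \ref{thm:main}(c)]
Since $\mu(J)=0$, there is $\bar k_N=o(N)$ with $\P(\kappa\le\bar k_N)\to1$. Choose $I$ as above, and let $\pi_j$ be the integral of \eqref{weight} over $I^j$. It suffices to prove
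\begin{equation}\label{logconcave}
\pi_{k+1}\pi_{k-1}\le C\epsilon^2\pi_k^2,\qquad1\le k\le\bar k_N .
\end{equation}
Indeed, the largest term and its larger neighbor then carry all but a fraction $O(\epsilon)$ of the sum.

Fix $k$ and the function $u$ just constructed. By Lemma \ref{lem:couple} with both sides empty, we can couple $X^{(j)}\sim\Q_j^u$ for $j=k-1,k,k+1$ so that $X_i^{(j+1)}\le X_i^{(j)}$. Since also $\E X_i^{(j)}\le\E X^{(j+1)}_{i+1}$, we have $\E\sum_{i\le j}(X_i^{(j)}-X_i^{(j+1)})\le\epsilon$.

By \eqref{star}, adding one point changes $\partial_1R_j$ by $O(1)$. So the hypothesis of Lemma \ref{lem:dec} holds for all three values of $j$, with $\beta=C$. Therefore $\pi_j=\mathcal Z_je^{\med\Phi_j+O(1)}$, where $\mathcal Z_j$ is the normalizing constant of $\Q_j^u$.

With positive probability, the three $\Phi_j(X^{(j)})$ are within $O(1)$ of their medians, the three $\Xi_j(X^{(j)})$ are $O(1)$, and the two sums of differences are $O(1)$. Fix such an outcome. By \eqref{gradient}, $\med\Phi_j$ is within $O(1)$ of the value of $\Phi_j$ at $X^{(k-1)}$ with $x_0$ appended $j-k+1$ times. In the second difference of these values $u$ cancels, and what remains is bounded by \eqref{star}. Finally, $\mathcal Z_{k+1}\mathcal Z_{k-1}/\mathcal Z_k^2$ is the square of a recurrence coefficient on $I$, hence at most $\epsilon^2$. This proves \eqref{logconcave}.
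\end{proof}

\subsection{Scaling limits}

\begin{proof}[Proof of Corollary \ref{cor}]
(i) By Cauchy's estimate, $N(\phi_{N,k}-\phi_N)'=O(k)$ on $J$. So in the variable $\eta$, and up to a constant, $(N/k)\phi_{N,k}$ converges locally uniformly to $\eta^2/2$ and is at least $\eta^2/C-C$. Apply Theorem \ref{thm:main}(a), then dominated convergence for fixed $k$ and \cite{BG} for $k\to\infty$.

(ii) Insert \eqref{depth} in Theorem \ref{thm:main}(b) and substitute $x_i=x_N+(k/N)^\gamma\eta_i$. The substitution produces the factor $(k/N)^{\gamma k^2}$, and the remaining integral is $e^{O(k^2)}$. The logarithm of the weight of $\{\kappa=k\}$ is thus
\begin{equation}\label{exponent}
Nk\sigma_N(1+o(1))-\gamma k^2\log(N/k)+O(k^2).
\end{equation}
For small $\delta$, the function $k(\gamma\log(N/k)-C)$ increases on $k\le\delta N$.

If $u_N\to u$, then for bounded $k$ the quantity \eqref{exponent} is $\gamma(2uk-k^2+o(1))\log N$. For $k$ above a constant it is at most $-k\log N$. The integer nearest to $u$ dominates.

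If $u_N\to\infty$, put $k_*=N\sigma_N/(2\gamma\log(1/\sigma_N))$, which tends to infinity. For $k=vk_*$ with $v\le3$, \eqref{exponent} equals $\gamma k_*^2\log(1/\sigma_N)(2v-v^2+o(1))$. For $v\ge3$ it is at most $-cNk\sigma_N$. So $\kappa/k_*\to1$.

(iii) Put $\epsilon=(k/C_0N)^\gamma$, $\sigma_N=2\gamma(k/N)\log(N/k)$ and $P(\eta)=V_{mes}(\eta)-\eta^{2\nu+2}$. Recall that $\phi_N-V_N$ is unaffected by changes inside $\wt J$. Using a bump function, as in \cite{BLM}, we can therefore choose $V_N\to V$ so that near $J$
\[
\phi_N(x)=\phi(x)+\frac kN\,P\Big(\frac{x-x_0}\epsilon\Big)-\sigma_N .
\]
Since $k/N=o(\sigma_N)$, condition \eqref{depth} holds, and (ii) gives $\kappa/k\to1$. Conclude as in (i), with $V_{mes}$ in place of $\eta^2/2$.

(iv) Let $\sigma_l\downarrow0$, and let $\phi^0_N$ be the function \eqref{phiN} of the unperturbed model. Choose $N_l$ so large that $|\phi^0_{N_l}-\phi|\le\sigma_l^2$ on $J$ and $N_l\sigma_l\ge l\log N_l$. Require also that, for the potential $V-\sigma_l\psi$, we have $|\kappa/N_l-\mu_{\sigma_l}(J)|\le\sigma_l^2$ with probability at least $1/2$. Along the sequence $N_l$ this is a perturbation of depth $\sigma_l$, and (ii) applies.
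\end{proof}

\section{Conclusion and generalizations}

\begin{itemize}
\item The approximation in Theorem \ref{thm:main}(a) is in total variation. So every limit law for the one-matrix models with potentials $\phi_{N,k}$, in the bulk, at an edge or at a critical point, also holds for the colony. In this sense the coupling creates no new universality class at a two-sheeted outpost.
\item When three or more sheets meet, Lemma \ref{lem:cone} no longer selects a single mode, and we have not shown that $\phi$ is analytic. We leave the description of such colonies open.
\item Only the weak convergence of the spectral measure was used to locate the transition. If the old bands are regular, one may expect an explicit expansion of $\phi_N$, which would locate each step of the staircase in terms of the couplings. We have not proved this.
\end{itemize}

\appendix
\section{Two-sheeted outposts}

{\bf Polynomial $V$.} If $V$ is a polynomial, every zero of $\phi$ off $\supp\mu$ is isolated, hence an outpost. Indeed, such a point is a zero of the resultant in $y$ of $\Pi_+(x,y)$ and $\Pi_-(x,V'(x)-y)$. This resultant is holomorphic off $\supp\mu$. It is nonzero for large $x$, since the roots of $\Pi_\pm$ are $o(|x|)$.

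\begin{proposition}
If $p=2$, $s=1$ and $V_2$ is convex, then every outpost is two-sheeted.
\end{proposition}
\begin{proof}
Take sources with distinct points in $\supp\mu$ such that $\mu_b\to\mu$, and a real $x\notin\supp\mu$. Here $Y_1=V_2'-q_b'/(Nq_b)$ and $Y_2=\zeta$. The equation $Y_1(\zeta)=x$ has $m+d$ solutions, all bounded. Exactly $m+1$ are real, since $Y_1'>0$ between the poles. On bounded sets $\Im Y_1(\zeta)/\Im\zeta\ge c-C(\Im\zeta)^2$, so the other $d-1$ solutions stay away from $\R$, locally uniformly in $x$.

Their limits are distinct for all but countably many $x$. By \eqref{eigen} they are roots of $\Pi_+(x,\cdot)$. By continuity, $\Pi_+(x,\cdot)$ has $d-1$ nonreal roots for every real $x\notin\supp\mu$. Its real root is therefore simple.
\end{proof}

In a general chain, $H_\pm$ are differentiable and $H_\pm'$ are simple roots at all but countably many points off $\supp\mu$.

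\begin{proposition}
Let $x_0$ be such a point, with $V$ analytic near $x_0$ and $\phi(x_0)>0$. For every $\nu\ge0$ one can modify $V$ near $x_0$, without changing $\mu$, so that $x_0$ becomes a two-sheeted outpost satisfying \eqref{order}.
\end{proposition}
\begin{proof}
Take a compact interval $I$ about $x_0$ on which $\phi$ is analytic and exceeds $(x-x_0)^{2\nu+2}$. Let $0\le\psi\le1$ be smooth, supported in $I$ and equal to $1$ near $x_0$. Put $g=\psi\cdot(\phi-(x-x_0)^{2\nu+2})$.

The $\lambda\in[0,1]$ for which $\mu$ minimizes $\mathcal I(\varrho)-\lambda\int g\,d\varrho$ form an interval $[0,\lambda_*]$. For these $\lambda$, the effective potential of $V-\lambda g$ is $\phi-\lambda g$. For $\lambda>\lambda_*$ the minimizer must charge $I$.

Suppose $\lambda_*<1$, and let $\lambda_N\downarrow\lambda_*$ slowly. This gives a perturbation of $V-\lambda_*g$ that has eigenvalues in $I$ with probability tending to one. But $\phi-\lambda_*g>0$ on $I$, contradicting Proposition \ref{prop:eff}(i). So $\lambda_*=1$, and $V-g$ has the required properties.
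\end{proof}

\end{document}
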